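\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\B}{\mathfrak B}
\newcommand{\J}{\mathcal J}
\newcommand{\rr}{\mathsf r}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dnorm}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$~\textsc{Step #1.}}

\begin{document}
\title[Optimal rates in relative error]{Weighted fast diffusion equations:\\ optimal rates of convergence in relative error\\ for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35B40, 35K08, 35K67}
\keywords{Fast diffusion equation, Caffarelli--Kohn--Nirenberg weights, Barenblatt profiles, relative error, rate of convergence, essential spectrum, heat kernel.}

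\begin{abstract}
We determine the optimal rate at which solutions of the fast diffusion equation with Caffarelli--Kohn--Nirenberg weights converge to a Barenblatt profile, uniformly in relative error. The result holds for every exponent $m\in(0,1)$, in the symmetry range as well as in the symmetry breaking range, and it gives the rate as an explicit function of the tail of the initial datum. For data trapped between two Barenblatt profiles, the relative error decays with the full spectral gap, instead of the fraction of it found by Bonforte, Dolbeault, Muratori and Nazaret. When the gap is the bottom of the essential spectrum, there is an additional factor $t^{-3/2}$, or $t^{-1/2}$ at two exceptional exponents. In the mass preserving range and in dimension $d\ge3$, we obtain the optimal rate on the whole class of data for which convergence in relative error takes place. Optimal exponents in weighted $\LL^q$ norms are also established.
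\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

This paper is concerned with the \emph{weighted fast diffusion equation}
\begin{equation}\label{FD}
u_\theta+|y|^\gamma\,\nabla\cdot\big(|y|^{-\beta}\,u\,\nabla u^{m-1}\big)=0\,,\quad y\in\R^d\,,
\end{equation}
where $\theta$ is the time. We assume throughout that
\begin{equation}\label{parameters}
m\in(0,1)\,,\quad d\ge2\,,\quad\gamma<d\,,\quad\gamma-2<\beta\le\tfrac{d-2}d\,\gamma\,,
\end{equation}
so that the non-weighted case $(\beta,\gamma)=(0,0)$ is included. Let
\[
\alpha:=1+\frac{\beta-\gamma}2\,,\quad n:=\frac{d-\gamma}\alpha\ge d\,,\quad\delta:=\frac1{1-m}\,,\quad b:=2\,\delta+2-n\,.
\]
The number $b$ increases with $m$. It takes the values $0$, $2$ and $4$ at the exponents
\[
m_*:=\frac{n-4}{n-2}\,,\quad m_c:=\frac{n-2}n\quad\mbox{and}\quad\widetilde m_1:=\frac n{n+2}\,,
\]
whenever these belong to $(0,1)$. With $\xi:=\alpha\,(1-m)\,(b-2)$, the \emph{self-similar variables}
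\begin{equation}\label{selfsim}
u(\theta,y)=R^{\gamma-d}\,v(t,y/R)\,,\quad R=e^{2\alpha t}\,,\quad d\theta=R^\xi\,dt
\end{equation}
turn~\eqref{FD} into the Fokker--Planck-type equation
\begin{equation}\label{FP}
v_t+|x|^\gamma\,\nabla\cdot\Big[|x|^{-\beta}\,v\,\nabla\big(v^{m-1}-|x|^{2\alpha}\big)\Big]=0\,,\quad v(0,\cdot)=v_0\,.
\end{equation}
The \emph{Barenblatt profiles} $\B_C(x):=(C+|x|^{2\alpha})^{-\delta}$, $C>0$, are stationary solutions. We fix one of them, denoted by $\B$, and study the \emph{relative error} $w-1$, where $w:=v/\B$. All rates are expressed in the time variable
\[
\tau:=\alpha^2\,(1-m)\,t\,.
\]
By a \emph{solution} of~\eqref{FP} we mean a function which solves the equation classically for $t>0$ and $x\neq0$, is continuous in time with values in $\LL^1_{\rm loc}$, and is such that $w$ and $1/w$ are bounded on bounded time intervals. We write $\LL^{q,\gamma}:=\LL^q(\R^d,|x|^{-\gamma}dx)$, with norm $\|\cdot\|_{q,\gamma}$.

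\medskip Let $\eta$ be the positive root of $\eta\,(\eta+n-2)=\mu:=(d-1)/\alpha^2$, and set
\[
\lambda_\perp:=\begin{cases}2\,\delta\,\eta&\mbox{if }b>0\,,\\+\infty&\mbox{if }b\le0\,,\end{cases}\qquad\lambda_j:=\min\{j\,(b-j),\lambda_\perp\}\,,\qquad k_*:=\min\{b/2,2\}\,.
\]
The \emph{spectral gap} of the linearization of~\eqref{FP} at $\B$, in the variable $\tau$, is $\lambda_{k_*}$. Indeed $b^2/4$ is the bottom of the essential spectrum, $2\,(b-2)$ is a radial eigenvalue if $b>4$, and $2\,\delta\,\eta$ is a non-radial eigenvalue if $b>2\,\eta$: see~\cite{DM,BDMN1}. Notice that for small $\eta$ the last one lies below $b^2/4$ even if $0<b\le4$, a configuration which has to be added to the formula of~\cite[Proposition~3]{BDMN2}.

In~\cite{BDMN2}, Bonforte, Dolbeault, Muratori and Nazaret consider data such that
\begin{equation}\label{S}\tag{S}
\B_{C_1}\le v_0\le\B_{C_2}\,,\quad v_0-\B\in\LL^{1,\gamma}\,,\quad\mbox{and}\quad\int_{\R^d}(v_0-\B)\,\frac{dx}{|x|^\gamma}=0\quad\mbox{if }m>m_*\,,
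\end{equation}
for some $C_1,C_2>0$. For $m\neq m_*$, they show that the free energy decays at twice the spectral gap. They deduce in~\cite[Theorem~5]{BDMN2} an estimate which, in our notation, reads
\begin{equation}\label{old}
\|w(\tau)-1\|_{q,\gamma}\le K\,e^{-\frac2{q_0}\,\zeta\,\lambda_{k_*}\tau}\quad\forall\,q\in[q_0,\infty]\,,\quad q_0:=\frac{2-m}{1-m}>2\,,
\end{equation}
with $\zeta=1$ if $\gamma\le0$ and an explicit $\zeta\le1$ if $\gamma>0$. The loss $2/q_0$ comes from interpolation, and it degenerates as $m\to1$. Our purpose is to find the true rate, and to do so without the restrictions $m\neq m_*$ and~\eqref{S}.

\medskip We measure the tail of the datum by a real number $k$, which is called \emph{admissible} if
\[
k\le2\quad\mbox{and}\quad k<\max\{b,0\}\,.
\]

\noindent{\bf(H$_k$)} There is a constant $K$ such that
\[
\frac1K\le\frac{v_0}\B\le K\quad\mbox{and}\quad\Big|\frac{v_0}\B-1\Big|\le K\,(1+|x|^\alpha)^{k-2}\,.
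\]
If $m>m_*$, then in addition $\int_{\R^d}(v_0-\B)\,|x|^{-\gamma}dx=0$.

\smallskip\noindent The integral converges because $k<b$. The two-sided bound in~\eqref{S} implies the pointwise conditions with $k=0$. The value $k=2$ is admissible exactly when $m>m_c$, and then (H$_2$) only asks that $v_0$ be comparable with $\B$ and have the same mass. With $\bar k:=\max\{k,k_*\}$, we define
\begin{equation}\label{rate}
\rr_k(\tau):=\rr_k^{\rm rad}(\tau)+e^{-\lambda_\perp\tau}\,,\quad\rr_k^{\rm rad}(\tau):=(1+\tau)^{-p}\,e^{-\bar k\,(b-\bar k)\,\tau}\,,
\end{equation}
where the term $e^{-\lambda_\perp\tau}$ is absent if $b\le0$, and
\[
p:=\begin{cases}3/2&\mbox{if }b<4\,,\ b\neq0\,,\ k<b/2\,,\\
1/2&\mbox{if }b<4\,,\ b\neq0\,,\ k=b/2\,,\quad\mbox{or }b=4\,,\ k<2\,,\quad\mbox{or }b=0\,,\\
0&\mbox{otherwise}\,.\end{cases}
\]
Our main result goes as follows.

\begin{Thm}\label{Thm:Main}
Assume~\eqref{parameters}, let $k$ be admissible and let $v_0$ satisfy {\rm(H$_k$)}. Then~\eqref{FP} has a unique solution $v$, and the following properties hold.
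\begin{enumerate}
\item[(i)] We have $\lim_{\tau\to\infty}\|w(\tau)-1\|_\infty=0$ if and only if $v$ is bounded on $\R^+\times\R^d$. This is always the case if $m>m_c$, or if $v_0\le\B_C$ for some $C>0$.
\item[(ii)] If $v$ is bounded, there is a constant $K$, depending on $v_0$, such that
\[
\|w(\tau)-1\|_\infty\le K\,\rr_k(\tau)\quad\forall\,\tau\ge0\,.
\]
\item[(iii)] The rate is optimal: for some $v_0$ satisfying {\rm(H$_k$)}, $v$ is bounded and
\[
\liminf_{\tau\to\infty}\,\|w(\tau)-1\|_\infty/\rr_k(\tau)>0\,.
\]
\end{enumerate}
If $m=m_*$, then {\rm(i)} and {\rm(ii)} also hold for $k=0$, provided that $v_0-\B\in\LL^{1,\gamma}$.
\end{Thm}

For $m<m_c$, boundedness does not follow from (H$_k$): see Section~\ref{Sec:Conclusion}. In the framework of~\cite{BDMN2}, we obtain the following list.

\begin{Cor}\label{Cor:S}
Under Assumptions~\eqref{parameters} and~\eqref{S}, we have for all $\tau\ge1$
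\[
\|w(\tau)-1\|_\infty\le K\times\begin{cases}
\tau^{-3/2}\,e^{-b^2\tau/4}&\mbox{if }m<m_*\,,\\
\tau^{-1/2}&\mbox{if }m=m_*\,,\\
\tau^{-3/2}\,e^{-b^2\tau/4}+e^{-2\delta\eta\tau}&\mbox{if }m_*<m<\widetilde m_1\,,\\
\tau^{-1/2}\,e^{-4\tau}+e^{-2\delta\eta\tau}&\mbox{if }m=\widetilde m_1\,,\\
e^{-2(b-2)\tau}+e^{-2\delta\eta\tau}&\mbox{if }m>\widetilde m_1\,.
\end{cases}
\]
In each case, the opposite inequality holds for large $\tau$, with another constant, for some datum satisfying~\eqref{S}.
\end{Cor}

The other norms in~\eqref{old} are covered by the next result.

\begin{Thm}\label{Thm:Lq}
Assume~\eqref{parameters}, \eqref{S} and $m\neq m_*$. Let $q\in[q_0,\infty]$ and $j:=\min\{2-n/q,\,b/2\}$. Then
\[
\limsup_{\tau\to\infty}\frac1\tau\,\log\|w(\tau)-1\|_{q,\gamma}\le-\,\lambda_j\,,
\]
with equality for some datum satisfying~\eqref{S}.
\end{Thm}

The exponent $\lambda_j$ is strictly larger than the one in~\eqref{old}, for every $q$. This follows from $2-n/q_0=b/q_0$: if $b<0$ then $\lambda_j=\lambda_{k_*}$, and if $b>0$ then $j\,(b-j)\ge b^2\,(q_0-1)/q_0^2>\frac2{q_0}\,\frac{b^2}4$.

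\smallskip Now let $m>m_c$ and $d\ge3$, and denote by $U_M$ the Barenblatt solution of~\eqref{FD} of mass~$M$ issued from the origin at $\theta=0$. Bonforte and Simonov proved in~\cite[Theorems~1.1 and~1.3]{BS} that, for a nonnegative datum $u_0\in\LL^{1,\gamma}$ of mass $M>0$, the quotient $u/U_M$ converges uniformly to $1$ if and only if
\begin{equation}\label{X}
\sup_{r>0}\,r^{\alpha(b-2)}\int_{|y|>r}u_0\,\frac{dy}{|y|^\gamma}<\infty\,,
\end{equation}
and that in this case $u$ lies, after any positive time, between two time translates of Barenblatt solutions. We find the optimal rate on this maximal class.

\begin{Cor}\label{Cor:X}
Assume~\eqref{parameters}, $d\ge3$ and $m>m_c$. If $u_0\ge0$ has mass $M\in(0,\infty)$ and satisfies~\eqref{X}, then the solution of~\eqref{FD} satisfies
\[
\Big\|\frac{u(\theta)}{U_M(\theta)}-1\Big\|_\infty\le K\,\theta^{-\min\left\{1,\,\frac\eta{2-n(1-m)}\right\}}\quad\forall\,\theta\ge1\,,
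\]
and this rate is attained by some of these data.
\end{Cor}

\medskip Let us compare these statements with the literature. For $(\beta,\gamma)=(0,0)$, the entropy method under~\eqref{S} is due to~\cite{BBDGV,BDGV}. In the range $m>m_c$, the rate $1/\theta$ in relative error was obtained by Carrillo and V\'azquez~\cite{CV} for radial data and by Kim and McCann~\cite{KM} for $m\le\widetilde m_1$ under a moment condition. It was then proved, up to a translation, for all $m>m_c$ by Denzler, Koch and McCann~\cite[Theorem~1.1]{DKM}, who also derive faster exponential rates in weighted norms. At $m=\widetilde m_1$ their theorem needs an extra integrability condition, without which it gives $\theta^{-1+\varepsilon}$. Theorem~\ref{Thm:Main} with $k=2$ removes this condition for $d\ge2$.

Still without weights, Fila, V\'azquez, Winkler and Yanagida~\cite{FVWY} found the rates $e^{-k(b-k)\tau}$ for $\|v-\B\|_\infty$ when $m<m_*$ and $b/2<k<0$, and showed that the exponent $b^2/4$ cannot be exceeded. For $m=m_*$, Bonforte, Grillo and V\'azquez~\cite{BGV} obtained the rate $\tau^{-1/4}$ for $\|v-\B\|_\infty$. Fila, King and Winkler~\cite{FKW} proved that convergence from below is never faster than $\tau^{-1/2}$, and their results were sharpened in~\cite{FW}. We claim no novelty for the exponent $1/2$ in that case.

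With weights, the rates in relative error of~\cite{BDMN2,BS,BDNS} are not optimal in general, with the exception of those of~\cite{BS} for radial solutions. To our knowledge, the optimal rates for non-radial solutions with weights are new, and the algebraic corrections in~\eqref{rate} for $m\neq m_*$ are new even without weights.

Several of our tools are borrowed. The change of variables $s=|x|^\alpha$ is the one of~\cite{BDMN1,BDMN2}. The cigar geometry was introduced in~\cite{BGV,DKM}, and the idea of comparing the nonlinear and linear flows in weighted spaces on the cigar comes from~\cite{DKM}. Barriers for the pressure built on powers of $1+s^2$ appear in~\cite{FVWY}, and the ground state transform is used as in~\cite{GS}. Our main point is that the linearized flow is controlled by a single family of positivity preserving semigroups on the half-line. Their decay can be computed exactly, with no spectral projection, and the passage to the nonlinear flow only needs energy estimates. The lack of smoothness at the origin is therefore harmless.

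\smallskip Section~\ref{Sec:Prelim} contains the changes of variables, barriers and local estimates. Theorem~\ref{Thm:Main} and its corollaries are proved in Section~\ref{Sec:Rates}, and Theorem~\ref{Thm:Lq} in Section~\ref{Sec:Additional}. The one-dimensional semigroups are studied in an Appendix. We denote by $K$ a positive constant which may change from line to line, and write $X\approx Y$ if $X/K\le Y\le K\,X$.

\section{Cigar variables, barriers and local estimates}\label{Sec:Prelim}

\subsection{The equations for the pressure and for the relative error}

Since $v\mapsto a^{2\alpha\delta}\,v(t,a\,x)$ preserves~\eqref{FP}, we may assume that $\B=\B_1$. Let
\[
s:=|x|^\alpha=\sinh\rho\,,\quad\omega:=x/|x|\,,\quad Q:=1+s^2=\cosh^2\rho\,.
\]
From now on $\nabla:=(\partial_s,\frac1{\alpha s}\nabla_\omega)$, $\dv$ is the divergence with respect to $s^{n-1}ds\,d\omega=\alpha\,|x|^{-\gamma}dx$, and $\Delta:=\dv\nabla$. Equation~\eqref{FP} becomes
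\begin{equation}\label{eq:v}
v_\tau=\tfrac1m\,\Delta v^m+2\,\delta\,\dv(v\,s\,\nabla s)\,.
\end{equation}
For $N\ge2$ and $c\in\R$, we define on the half-line
\[
J_{N,c}:=\tanh^{N-1}\!\rho\,\cosh^{-c}\!\rho\,,\quad\J_{N,c}:=\frac1{J_{N,c}}\,\partial_\rho\big(J_{N,c}\,\partial_\rho\big)=Q\,\Big(\partial_s^2+\frac{N-1}s\,\partial_s\Big)-(N+c-2)\,s\,\partial_s\,.
\]
A direct computation gives
\begin{equation}\label{cosh}
\J_{N,c}\cosh^\kappa\!\rho=-\,\kappa\,(c-\kappa)\cosh^\kappa\!\rho+\kappa\,(N+c-\kappa)\cosh^{\kappa-2}\!\rho\,.
\end{equation}
Let $J:=J_{n,b}$ and $d\nu:=Q^{-\delta-1}s^{n-1}ds\,d\omega=J\,d\rho\,d\omega$. Let $D:=\sqrt Q\,\nabla$, and let $-\dv_\nu$ be its adjoint in $\LL^2(d\nu)$. The linearized operator is
\[
\mathcal L:=\dv_\nu D=Q\,\Delta-2\,\delta\,s\,\partial_s=\J_{n,b}+\alpha^{-2}\coth^2\!\rho\,\Delta_\omega\,.
\]
We use the two unknowns
\[
f:=v^{m-1}-Q\quad\mbox{and}\quad g:=(1-m)\,Q\,(1-w)\,.
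\]
At a fixed point $x$, $f$ is a function of $g$ which vanishes at $g=0$ and has derivative $w^{m-2}$. Hence $|f|\approx|g|$ as long as $w\approx1$. Moreover $(v-\B)\,|x|^{-\gamma}dx=-\frac\delta\alpha\,g\,d\nu$. Equation~\eqref{eq:v} is equivalent to
\begin{equation}\label{eq:f}
\mathcal N[f]:=f_\tau-\mathcal Lf-f\,\Delta f+\delta\,|\nabla f|^2=0\,,
\end{equation}
and also to
\begin{equation}\label{eq:g}
g_\tau=\dv_\nu(w\,Df)=\dv_\nu\big(w^{m-1}Dg+\Theta(w)\,g\,D\log Q\big)\,,
\end{equation}
where $\Theta(w):=\frac{w^m-w}{(1-m)\,(1-w)}-w^{m-1}$. The function $\Theta$ is smooth on $(0,\infty)$, $\Theta(1)=0$, and $|D\log Q|\le2$.

Since $n\ge2$, there are radial functions $\chi_\varepsilon$, with values in $[0,1]$, which vanish near the origin, are equal to $1$ for $s\ge\varepsilon$, and satisfy $\int(|\nabla\chi_\varepsilon|^2+|\Delta\chi_\varepsilon|)\,s^{n-1}ds\to0$ as $\varepsilon\to0$. Using them as cut-off functions, we see that locally bounded solutions have locally finite energy, and that the weak formulations below hold across the origin.

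\subsection{Comparison and barriers}

\begin{Lem}[Comparison and contraction]\label{Lem:Comp}
Let $v_1\le K\,\B$ be a subsolution and $v_2\ge\B/K$ a supersolution of~\eqref{eq:v} on $[0,T]$. We allow $v_2$ to be continuous with values in $(0,+\infty]$, and a supersolution where it is finite. Then $\int(v_1-v_2)_+\,|x|^{-\gamma}dx$ is nonincreasing in time.
\end{Lem}

\begin{proof}
We argue as in~\cite{HP}. By Kato's inequality, $z:=(v_1-v_2)_+$ satisfies
\[
z_\tau\le\tfrac1m\,\Delta(v_1^m-v_2^m)_++2\,\delta\,\dv(z\,s\,\nabla s)\,,\quad\mbox{with}\quad(v_1^m-v_2^m)_+\le K\,Q\,z\,.
\]
Test with $\varphi=(1+s^2/r^2)^{-n}$, $r\ge1$. The quantity $Q\,|\Delta\varphi|+s\,|\varphi_s|$ is bounded by $K\varphi$ uniformly in $r$, and tends to $0$ pointwise as $r\to\infty$. If $z$ is integrable at some time, Gr\"onwall's lemma shows that it stays integrable. We conclude by dominated convergence as $r\to\infty$.
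\end{proof}

\begin{Lem}[Global bounds]\label{Lem:Barriers}
Under the assumptions of Theorem~\ref{Thm:Main}, there is a unique solution. If $b\le0$, then $|f|\le K$. If $b>0$, there are $\sigma>0$ and $j\in(0,b)$, $j\le2$, such that
\begin{equation}\label{barrier}
|f|\le K\,\big(1+e^{-\sigma\tau}\,Q^{j/2}\big)\quad\forall\,\tau\ge0\,.
\end{equation}
If $Q^{-k/2}\,|g(0)|\le\varepsilon$ with $\varepsilon$ small, these bounds hold with $K\varepsilon$ in place of $K$. Finally, $v$ is bounded if $b>2$, and $w\approx1$ uniformly in time whenever $v$ is bounded.
\end{Lem}

\begin{proof}
There are explicit solutions $v^{m-1}=A(\tau)+a(\tau)\,s^2$, with
\[
a'=2\,(b-2)\,a\,(1-a)\,,\quad A'=2\,n\,(a-1)\,A\,,\quad A(0)=a(0)>0\,.
\]
They are global if $a(0)\le1$. If $b>2$ they are all global, $a-1=O(e^{-2(b-2)\tau})$, and $A$ has a positive limit. In that case they provide barriers which give~\eqref{barrier} with $j=2$, as well as $w\approx1$. If $b\le0$, constants are barriers for $f$.

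Let $0<b\le2$ and choose $j\in(0,b)$ with $j\ge k$. Put $\psi:=Q^{j/2}$ and $\sigma:=j\,(b-j)/2$. By~\eqref{cosh} and a direct computation, there is $K_1$ such that
\[
\mathcal L\psi\le-\,2\,\sigma\,\psi+K_1\,,\quad0\le\Delta\psi\le K_1\,,\quad\psi\,\Delta\psi+\delta\,|\nabla\psi|^2\le K_1\,Q^{j-1}\,.
\]
Take $a_0$ with $|f(0)|\le a_0\,\psi$. Since $j<2$, we have $K_1\,a_0\,Q^{j-1}\le\sigma\,\psi+K_0$ for some $K_0\ge0$, and $K_0=0$ if $a_0$ is small. Let $h:=A(\tau)+a(\tau)\,\psi$, where now
\[
a=a_0\,e^{-\sigma\tau}\,,\quad A'=a\,(K_0+K_1+K_1A)\,,\quad A(0)=0\,.
\]
Then $A$ is bounded, with $A=O(a_0)$ for small $a_0$, and
\begin{align*}
\mathcal N[h]&\ge A'+\sigma\,a\,\psi-K_1\,a-K_1\,A\,a-a^2\,\psi\,\Delta\psi\ge0\,,\\
\mathcal N[-h]&\le-\,A'-\sigma\,a\,\psi+K_1\,a+\delta\,a^2\,|\nabla\psi|^2\le0\,.
\end{align*}
Hence $(Q+h)^{-\delta}$ is a subsolution and $(Q-h)_+^{-\delta}$ is a supersolution of~\eqref{eq:v}.

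In all cases $v_0$ lies between a global subsolution and a global explicit solution, both comparable with $\B$ on bounded time intervals. Solving the Dirichlet problem on annuli between these two functions and passing to the limit gives a solution. Uniqueness and the bounds on $f$ follow from Lemma~\ref{Lem:Comp}, and these bounds imply $w\ge1/K$. If $b\le2$, they also give $v^{m-1}\ge Q/2$ outside a fixed ball, so that $w\le K$ as soon as $v$ is bounded.
\end{proof}

\subsection{Local estimates}

Let $d\hat\nu:=\cosh^b\!\rho\,d\nu=\tanh^{n-1}\!\rho\,d\rho\,d\omega$ and $E_i:=\{i\le\rho<i+1\}$ for integers $i\ge0$. For $k\in\R$ and a given $T\in[1,3]$, we define
\[
\|z\|_k:=\sup\frac{|z|}{\cosh^k\!\rho}\,,\quad[z]_k:=\sup_i\,e^{-ki}\,\|z\|_{\LL^2(E_i,d\hat\nu)}\,,\quad\dnorm{\mathbf F}_k:=\sup_i\,e^{-ki}\,\|\mathbf F\|_{\LL^2((0,T)\times E_i,d\tau\,d\hat\nu)}\,.
\]
In particular $\|w-1\|_\infty=\delta\,\|g\|_2$, and (H$_k$) gives $\|g(0)\|_k<\infty$. We have $[z]_k\le K\,\|z\|_k$, and $[z]_j\le[z]_k$ if $j\ge k$. If $k<b$, then $\|z\|_{\LL^1(d\nu)}\le K\,[z]_k$. We say that $z$ has \emph{zero mean} if $\int z\,d\nu=0$.

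\begin{Lem}\label{Lem:Local}
Let $\mathsf a\approx1$ and $|\mathbf B|\le K$. Let $z$ be a weak solution of
\[
z_\tau=\dv_\nu(\mathsf a\,Dz+z\,\mathbf B+\mathbf F)\quad\mbox{for }\tau\in(0,T)\,,
\]
with locally finite energy and at most exponential growth in $\rho$. Then
\begin{equation}\label{energy}
\sup_{0\le\tau\le T}[z(\tau)]_k+\dnorm{Dz}_k\le K\,\big([z(0)]_k+\dnorm{\mathbf F}_k\big)\,.
\end{equation}
If the right-hand side is finite for some $k<b$, then $\int z\,d\nu$ is constant. If $\mathbf F=0$, then
\begin{equation}\label{smoothing}
\sup_{1\le\tau\le T}\|z(\tau)\|_k\le K\,[z(0)]_k\quad\mbox{and}\quad\|z(1)\|_b\le K\sup_{0\le\tau\le1}\|z(\tau)\|_{\LL^1(d\nu)}\,.
\end{equation}
\end{Lem}

\begin{proof}
Test the equation with $z\,\varphi$, where $\varphi=e^{-L|\rho-i|}$ and $L$ is large. Since $|D\varphi|\le L\,\varphi$, Gr\"onwall's lemma gives
\[
\sup_\tau\int z^2\varphi\,d\nu+\iint|Dz|^2\varphi\,d\nu\,d\tau\le K\int z(0)^2\varphi\,d\nu+K\iint|\mathbf F|^2\varphi\,d\nu\,d\tau\,.
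\]
For $L>|2k-b|$, the right-hand side is at most $K\,e^{(2k-b)i}\,([z(0)]_k+\dnorm{\mathbf F}_k)^2$. This proves~\eqref{energy}. If $k<b$, the flux is integrable, so that $\int z\,d\nu$ is conserved.

If $\mathbf F=0$, Moser's local boundedness estimate controls $\sup_{E_i}|z(\tau)|$ by the norm of $z$ in $\LL^2$, or in $\LL^1$, on $(\tau-1,\tau)\times\{i-1<\rho<i+2\}$ with respect to $d\tau\,d\hat\nu$. The constant is uniform in $i$, because the geometry is that of a cylinder for large $\rho$. Near the origin, the iteration rests on the Sobolev inequality with weight $s^{n-d}$, which is a Caffarelli--Kohn--Nirenberg inequality since $n\ge d$: see~\cite{ChSe} and~\cite[Appendix]{BDMN2}. This gives~\eqref{smoothing}.
\end{proof}

The lemma applies to~\eqref{eq:g} whenever $w\approx1$. It also shows that the positivity preserving semigroup $S(\tau):=e^{\tau\mathcal L}$ extends uniquely to functions with $[z]_k<\infty$.

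\section{Relative uniform convergence and optimal rates}\label{Sec:Rates}

\subsection{Convergence without rates}

\begin{Prop}\label{Prop:Conv}
Under the assumptions of Theorem~\ref{Thm:Main}, if $v$ is bounded, then $\|g(\tau)\|_2\to0$ as $\tau\to\infty$.
\end{Prop}

\begin{proof}
By Lemma~\ref{Lem:Barriers} we have $w\approx1$. For $\varepsilon\in[0,1/2)$, let $\chi(f):=\operatorname{sign}(f)\,(|f|-\varepsilon)_+$. Let $\Phi$ be the primitive of $\chi(f)$ with respect to $g$, at fixed $x$, which vanishes at $g=0$. Then $0\le\Phi\le K\,\chi(f)^2$. Testing~\eqref{eq:g} with $\chi(f)\,\varphi^2$, where $\varphi$ is a cut-off function, we get
\begin{equation}\label{locent}
\frac d{d\tau}\int\Phi\,\varphi^2\,d\nu+\frac1K\int|D\chi(f)|^2\,\varphi^2\,d\nu\le K\int\chi(f)^2\,|D\varphi|^2\,d\nu\,.
\end{equation}
We shall use the following consequence of Poincar\'e's inequality and of the connectedness of $\R^d\setminus\{0\}$. A locally bounded sequence whose gradients tend to $0$ in $\LL^2_{\rm loc}$ has a subsequence which converges almost everywhere to a constant.

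\step1 \emph{The case $b>0$.} Take $\varepsilon=0$, and $\varphi$ equal to $1$ for $\rho\le L$ and to $0$ for $\rho\ge L+1$. By~\eqref{barrier}, the right-hand side of~\eqref{locent} is at most $K\,e^{-bL}$ for large $\tau$, with $K$ independent of $L$. Averaging in time, we find $\tau_L\ge L$ such that $\int_{\rho\le L}|Df(\tau_L)|^2\,d\nu\le K\,e^{-bL}$. Along a subsequence, $f(\tau_L)$ converges to a constant $c_0$, and $c_0>-1$ because $w\le K$. Since $|g|\le K\,Q^{j/2}\in\LL^1(d\nu)$, dominated convergence gives $\|v(\tau_L)-\B_{1+c_0}\|_{1,\gamma}\to0$. As $g$ has zero mean at all times, $c_0=0$. By Lemma~\ref{Lem:Comp}, $\|g(\tau)\|_{\LL^1(d\nu)}\to0$ as $\tau\to\infty$. Together with~\eqref{barrier} this yields $[g(\tau)]_2\to0$, and we conclude by~\eqref{smoothing}.

\step2 \emph{The case $b\le0$.} Now $f$ is bounded and $\nu$ has infinite mass. Take $\varepsilon>0$, so that $\chi(f(0))\in\LL^1(d\nu)$. Lemma~\ref{Lem:Comp}, applied to $v$ and $\B_{1\pm\varepsilon}$, shows that $\chi(f(\tau))$ is bounded in $\LL^1(d\nu)$, hence in $\LL^2(d\nu)$. Letting $\varphi\to1$ with $\|D\varphi\|_\infty\to0$ in~\eqref{locent}, we obtain $\int_0^\infty\!\!\int|D\chi(f)|^2\,d\nu\,d\tau<\infty$. Choose $\tau_i\in[i,i+1]$ such that $D\chi(f(\tau_i))\to0$ in $\LL^2(d\nu)$. Any limit point of $\chi(f(\tau_i))$ is an integrable constant, that is, $0$. Since $g$ is bounded, it follows that $\limsup_i[g(\tau_i)]_2\le K\varepsilon$. By~\eqref{smoothing} with $T=3$, we get $\limsup_{\tau\to\infty}\|g(\tau)\|_2\le K\varepsilon$, and $\varepsilon$ is arbitrary.
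\end{proof}

\subsection{Decay of the linearized flow}

Let $T_{N,c}(\tau):=e^{\tau\J_{N,c}}$. For $\kappa\le0$, we set
\[
\Omega_{c,\kappa}(\tau):=\begin{cases}
1&\mbox{if }c>0\mbox{ or }\kappa=0\,,\\
(1+\tau)^{-1/2}&\mbox{if }c=0>\kappa\,,\\
e^{-\kappa(c-\kappa)\tau}&\mbox{if }c/2<\kappa<0\,,\\
(1+\tau)^{-1/2}\,e^{-c^2\tau/4}&\mbox{if }\kappa=c/2<0\,,\\
(1+\tau)^{-3/2}\,e^{-c^2\tau/4}&\mbox{if }\kappa<c/2<0\,.
\end{cases}
\]
Comparing with~\eqref{rate}, one checks that for all admissible $k$
\begin{equation}\label{match}
\rr_k^{\rm rad}(\tau)=e^{-2(b-2)\tau}\,\Omega_{b-4,\,k-2}(\tau)\quad\mbox{if }b>0\,,\qquad\rr_k^{\rm rad}(\tau)=\Omega_{b,k}(\tau)\quad\mbox{if }b\le0\,.
\end{equation}
The next lemma is proved in the Appendix, together with the maximum principle that we use below.

\begin{Lem}\label{Lem:1D}
Let $N\ge2$, $N+c>0$, $\kappa\le0$ and $z(\tau):=T_{N,c}(\tau)\cosh^\kappa\!\rho$. Then:
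\begin{enumerate}
\item[(a)] $z(\tau)\le e^{-\kappa(c-\kappa)\tau}\cosh^\kappa\!\rho$.
\item[(b)] $z(\tau)\le K\,\Omega_{c,\kappa}(\tau)$, and $\int_0^1z(\tau)\,J_{N,c}\,d\rho\ge\Omega_{c,\kappa}(\tau)/K$ for large $\tau$.
\item[(c)] If $\kappa<c/2<0$, then $z(\tau)\le K\,\Omega_{c,\kappa}(\tau)\,(1+\rho)\cosh^{c/2}\!\rho$.
\item[(d)] $\|T_{N,0}(\tau)\,z_0\|_\infty\le K\,\tau^{-1/2}\int_0^\infty|z_0|\,J_{N,0}\,d\rho$ for $\tau\ge1$ and any bounded $z_0$.
\end{enumerate}
\end{Lem}

\begin{Prop}\label{Prop:Linear}
Let $k$ be admissible and $[z]_k<\infty$. Assume that $z$ has zero mean if $b>0$. Then, for all $\tau\ge0$,
\begin{equation}\label{lin}
[S(\tau)z]_k\le K\,e^{-\lambda_k\tau}\,[z]_k\quad\mbox{and}\quad[S(\tau)z]_2\le K\,\rr_k(\tau)\,[z]_k\,.
\end{equation}
There is a function $z_*$, with $\|z_*\|_k<\infty$ and zero mean if $b>0$, such that for large $\tau$
\begin{equation}\label{linlower}
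\|S(\tau)z_*\|_{\LL^2(E_0,d\hat\nu)}\ge\rr_k(\tau)/K\,.
\end{equation}
If $b=0$, we also have, whenever the right-hand sides are finite,
\begin{align}
[S(\tau)z]_0&\le K\,(1+\tau)^{-1/2}\,\big(\|z\|_{\LL^1(d\nu)}+\|z\|_0\big)\,,\label{lin0a}\\
[S(\tau)z]_{1/2}&\le K\,(1+\tau)^{-3/2}\,[z]_{-1}\quad\mbox{if $z$ has zero mean}\,.\label{lin0b}
\end{align}
\end{Prop}

\begin{proof}
For the upper bounds, Lemma~\ref{Lem:Local} allows us to replace $z$ by $S(1)z$. We may thus assume that $z$ is smooth away from the origin, that $\|z\|_k\le1$, and that $\tau\ge1$. We write $z=\bar z+z^\perp$, where $\bar z$ is the average in $\omega$. This splitting commutes with $S(\tau)$.

\step1 \emph{The radial part.} Let $k<b$, $k\le2$, and let $z$ have zero mean. The sign of $b$ plays no role in this step. Define
\[
\mathsf M(\tau,\rho):=\int_0^\rho S(\tau)\bar z\;J\,d\rho'=-\int_\rho^\infty S(\tau)\bar z\;J\,d\rho'\,,\quad\mathsf M_0:=s^n\,Q^{-\delta}=J\sinh\rho\,\cosh\rho\,.
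\]
Then $\mathsf M_\tau=J\,(\mathsf M_\rho/J)_\rho$. On the other hand
\[
\mathsf M_0'=\big(n-(b-2)\,s^2\big)\,J\,,\quad J\,(\mathsf M_0'/J)'=-\,2\,(b-2)\,\mathsf M_0\,,\quad\mathsf M_0^2/J=J_{n+2,\,b-4}\,.
\]
Therefore $\mathsf u:=\mathsf M/\mathsf M_0$ solves $\mathsf u_\tau=\J_{n+2,\,b-4}\,\mathsf u-2\,(b-2)\,\mathsf u$. The first expression of $\mathsf M$ shows that $\mathsf u$ is bounded near $\rho=0$. The second one, with $\mathsf M_0\approx e^{(2-b)\rho}$ for $\rho\ge1$, gives $|\mathsf u(0)|\le K\cosh^{k-2}\!\rho$. By the maximum principle,
\begin{equation}\label{u}
\mathsf u(\tau)=e^{-2(b-2)\tau}\,T_{n+2,\,b-4}(\tau)\,\mathsf u(0)\,.
\end{equation}
Here $N+c=2\,\delta>0$, so that Lemma~\ref{Lem:1D} applies with $\kappa=k-2$. We recover $S(\tau)\bar z$ from
\[
S(\tau)\bar z=\big(n-(b-2)\,s^2\big)\,\mathsf u+Q\,\tanh\rho\;\mathsf u_\rho\,.
\]
The interior gradient estimate, rescaled if $\rho$ is small, bounds $\tanh\rho\,|\mathsf u_\rho(\tau,\rho)|$ by $K$ times the supremum of $|\mathsf u|$ over $\tau-1\le\tau'\le\tau$, $|\rho'-\rho|\le1$. Hence, for any $j$,
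\begin{equation}\label{back}
\|S(\tau)\bar z\|_j\le K\sup_{\tau-1\le\tau'\le\tau}\|\mathsf u(\tau')\|_{j-2}\,.
\end{equation}
Since $2\,(b-2)+(k-2)\,(b-k-2)=k\,(b-k)$, Lemma~\ref{Lem:1D}~(a) gives $\|S(\tau)\bar z\|_k\le K\,e^{-k(b-k)\tau}$. If $b>0$, then (b) and~\eqref{match} give $\|S(\tau)\bar z\|_2\le K\,\rr_k^{\rm rad}(\tau)$. If $b=0$ and $k=-1$, then (c) gives $|\mathsf u|\le K\,\tau^{-3/2}\,(1+\rho)\,Q^{-1}$, and so $\|S(\tau)\bar z\|_{1/2}\le K\,\tau^{-3/2}$.

\step2 \emph{The non-radial part.} We claim that, for any $b$ and any $k\le2$,
\begin{equation}\label{perp}
[S(\tau)z^\perp]_k\le K\,\big(e^{-2\delta\eta\tau}+e^{-(k(b-k)+\mu/2)\,\tau}\big)\,[z]_k\,.
\end{equation}
Let $\mathsf y(\tau,\rho)$ be the $\LL^2(\mathbb S^{d-1})$ norm of $S(\tau)z^\perp$. By the Cauchy--Schwarz inequality and the Poincar\'e inequality on the sphere,
\[
\mathsf y_\tau\le\mathcal L_1\mathsf y:=\J_{n,b}\,\mathsf y-\mu\coth^2\!\rho\;\mathsf y\quad\mbox{where }\mathsf y>0\,.
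\]
With $N=n+2\,\eta$ and $c=b-2\,\eta$, the definition of $\eta$ gives
\begin{equation}\label{conj}
\mathcal L_1(s^\eta\,\varphi)=s^\eta\,\big(\J_{N,c}-2\,\delta\,\eta\big)\,\varphi\,,\quad N+c=2\,\delta+2\,.
\end{equation}
Let $\kappa:=k-\eta<2$ and $\vartheta:=\kappa\,(c-\kappa)$, so that $2\,\delta\,\eta+\vartheta=k\,(b-k)+\mu$. By~\eqref{cosh}, the function
\[
\mathsf U:=s^\eta\,e^{-2\delta\eta\tau}\Big(e^{-\vartheta\tau}\cosh^\kappa\!\rho+(2\,\delta+2)\,\kappa_+\int_0^\tau e^{-\vartheta\tau'}d\tau'\Big)
\]
is a supersolution, that is, $\mathsf U_\tau\ge\mathcal L_1\mathsf U$. The integral term is present only if $k>\eta$. Thus $\|\mathsf U(\tau)\|_k$ is at most $K$ times the sum of the two exponentials in~\eqref{perp}.

It remains to dominate $\mathsf y$ near the origin, where $\mathsf U$ vanishes. Let $a:=2\,(n+\eta-2)>0$ and $\varphi:=(s^2+a\,\tau)^{-\eta/2}$. We have
\[
\varphi_{ss}+\tfrac{N-1}s\,\varphi_s\le-\,\eta\,(n+\eta-2)\,(s^2+a\,\tau)^{-\eta/2-1}=\varphi_\tau\le0\quad\mbox{and}\quad-s\,\varphi_s\le\eta\,\varphi\,.
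\]
By~\eqref{conj}, $s^\eta\varphi$ is a supersolution, equal to $1$ at $\tau=0$. Since $\mathsf y(0)\le K\,(1+\mathsf U(0))$, the maximum principle gives $\mathsf y(1)\le K\,s^\eta$ for $\rho\le1$. For $\rho\ge1$, we have $\mathsf y(1)\le K\cosh^k\!\rho$ by~\eqref{smoothing}. Hence $\mathsf y(1)\le K\,\mathsf U(0)$, so that $\mathsf y(1+\tau)\le K\,\mathsf U(\tau)$. This proves~\eqref{perp}.

\step3 \emph{Upper bounds.} If $b>0$, \eqref{lin} follows from Step~1 and from~\eqref{perp}, applied with $k$ for the first estimate and with $\bar k$ for the second one. If $b\le0$, then $|S(\tau)z|\le T_{n,b}(\tau)\cosh^k\!\rho$, and~\eqref{lin} follows from Lemma~\ref{Lem:1D}~(a), (b). If $b=0$, then~\eqref{perp} with $k=0$ shows that the non-radial part decays exponentially. So~\eqref{lin0a} follows from Lemma~\ref{Lem:1D}~(d), and~\eqref{lin0b} from Step~1.

\step4 \emph{Lower bounds.} If $b\le0$, take $z_*=\cosh^k\!\rho$ and use Lemma~\ref{Lem:1D}~(b).

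If $b>0$ and $\lambda_\perp>\bar k\,(b-\bar k)$, then $\rr_k\approx\rr_k^{\rm rad}$. Take $z_*:=(\mathsf M_0\cosh^{k-2}\!\rho)'/J$. We have $\|z_*\|_k<\infty$, and $z_*$ has zero mean because $k<b$. Now $\mathsf u(0)=\cosh^{k-2}\!\rho$, and
\[
\int_0^1\mathsf u\;J_{n+2,\,b-4}\,d\rho=\int_0^1\mathsf M\,\sinh\rho\,\cosh\rho\,d\rho\le K\,\|S(\tau)z_*\|_{\LL^2(E_0,d\hat\nu)}\,.
\]
We conclude by~\eqref{u}, \eqref{match} and Lemma~\ref{Lem:1D}~(b).

If $b>0$ and $\lambda_\perp\le\bar k\,(b-\bar k)$, then $\rr_k\approx e^{-2\delta\eta\tau}$. Moreover $b\,\eta\le2\,\delta\,\eta\le b^2/4$, so that $c=b-2\,\eta>0$. Take $z_*:=\omega_1\,s^\eta\cosh^\kappa\!\rho$, where $\omega_1$ is the first coordinate of $\omega$ and $\kappa=\min\{k,0\}-\eta$. By~\eqref{conj}, $S(\tau)z_*=e^{-2\delta\eta\tau}\,\omega_1\,s^\eta\,T_{N,c}(\tau)\cosh^\kappa\!\rho$, and Lemma~\ref{Lem:1D}~(b) applies again.
\end{proof}

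\subsection{Convergence with optimal rates}

Let $v$ be a solution with $|w-1|\le1/2$. For integers $l\ge0$, set $R_l:=g(l+1)-S(1)\,g(l)$. Then
\begin{equation}\label{Duhamel}
g(l)=S(l)\,g(0)+\sum_{i=0}^{l-1}S(l-1-i)\,R_i\,.
\end{equation}

\begin{Lem}[The remainder is quadratic]\label{Lem:Rem}
For any $j$ and $k$, we have
\[
[R_l]_{k+j-2}\le K\,[g(l)]_k\sup_{l\le\tau\le l+1}\|g(\tau)\|_j\,.
\]
If the right-hand side is finite and $k+j-2<b$, then $R_l$ has zero mean.
\end{Lem}

\begin{proof}
By~\eqref{eq:g}, the function $z(\tau):=g(l+\tau)-S(\tau)\,g(l)$ solves $z_\tau=\dv_\nu(Dz+\mathbf F)$ with $z(0)=0$ and $\mathbf F=(w^{m-1}-1)\,Dg+\Theta(w)\,g\,D\log Q$. We have
\[
|\mathbf F|\le K\,|w-1|\,\big(|Dg|+|g|\big)\le K\,\|g\|_j\cosh^{j-2}\!\rho\;\big(|Dg|+|g|\big)\,.
\]
Apply Lemma~\ref{Lem:Local} with $T=1$, first to $g$ with index $k$, then to $z$ with index $k+j-2$.
\end{proof}

\begin{Prop}\label{Prop:Nonlinear}
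Let $b\neq0$, let $k$ be admissible, and assume that $g(0)$ has zero mean if $b>0$. Set $A:=[g(0)]_k<\infty$ and $\varepsilon:=\sup_{\tau\ge0}\|g(\tau)\|_2$. If $0<\lambda'<\lambda_k$ and $\varepsilon$ is small enough, then
\begin{equation}\label{NLa}
[g(l)]_k\le K\,A\,e^{-\lambda'l}\quad\mbox{and}\quad[R_l]_k\le K\,(\varepsilon+A)\,A\,e^{-2\lambda'l}\,.
\end{equation}
Whatever the sign of $\lambda_k$, if $\varepsilon$ is small enough, then
\begin{equation}\label{NLb}
[g(l)-S(l)\,g(0)]_2\le K\,(\varepsilon+A)\,A\;\rr_k(l)\,.
\end{equation}
If $b=0$, then~\eqref{NLb} holds with $A:=\|g(0)\|_{\LL^1(d\nu)}+\|g(0)\|_0$ and $\varepsilon:=\sup_{\tau\ge0}\|g(\tau)\|_{1/2}$ small enough. The constants and the smallness conditions do not depend on the solution.
\end{Prop}

\begin{proof}
\step1 Let $b\neq0$. Lemma~\ref{Lem:Rem} with $j=2$ gives $[R_i]_k\le K\varepsilon\,[g(i)]_k$, and $R_i$ has zero mean if $b>0$. By~\eqref{Duhamel} and~\eqref{lin}, $x_l:=e^{\lambda_kl}\,[g(l)]_k$ satisfies $x_l\le KA+K\varepsilon\sum_{i<l}x_i$. Hence $x_l\le KA\,(1+K\varepsilon)^l$, which gives the first estimate in~\eqref{NLa}. For $l\ge1$, \eqref{smoothing} shows that $\sup_{[l,l+1]}\|g\|_2\le K\,[g(l-1)]_k$. The second estimate then follows from Lemma~\ref{Lem:Rem}.

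\step2 Let $\lambda:=\lambda_{\bar k}$, which is positive. We have $\rr_k(\tau)\approx(1+\tau)^{-p'}e^{-\lambda\tau}$ for some $p'\in\{0,\frac12,\frac32\}$. If $k\ge k_*$, then $\lambda_k=\lambda$. If $k<k_*$, we can move $k$ up, while keeping $k<k_*$, so that $\lambda_k>\lambda/2$. This leaves $\rr_k$ unchanged and does not increase $A$. In both cases~\eqref{NLa} holds with some $\lambda'>\lambda/2$. By~\eqref{Duhamel} and the second estimate in~\eqref{lin},
\[
[g(l)-S(l)\,g(0)]_2\le K\,(\varepsilon+A)\,A\sum_{i<l}\rr_k(l-1-i)\,e^{-2\lambda'i}\,.
\]
Since $\rr_k(l-1-i)\le K\,(1+i)^{3/2}\,e^{\lambda i}\,\rr_k(l)$, we obtain~\eqref{NLb}.

\step3 Let $b=0$. Lemma~\ref{Lem:Rem} with $j=k=1/2$ shows that $R_i$ has zero mean and that $[R_i]_{-1}\le K\varepsilon\,[g(i)]_{1/2}$. Let $x_l:=\max_{i\le l}\,(1+i)^{1/2}\,[g(i)]_{1/2}$. By~\eqref{Duhamel} and~\eqref{lin0b},
\[
[g(l)-S(l)\,g(0)]_{1/2}\le K\varepsilon\,x_l\sum_{i<l}(l-i)^{-3/2}\,(1+i)^{-1/2}\le K\varepsilon\,x_l\,(1+l)^{-1/2}\,.
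\]
With~\eqref{lin0a}, this gives $x_l\le KA+K\varepsilon\,x_l$. Hence $x_l\le KA$ for small $\varepsilon$, and~\eqref{NLb} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Existence, uniqueness and (i) follow from Lemmas~\ref{Lem:Comp} and~\ref{Lem:Barriers} and from Proposition~\ref{Prop:Conv}. The necessity of boundedness is clear.

Assume that $v$ is bounded. Then $\|g(\tau)\|_2\to0$. If $b=0$, we also have $\|g\|_{1/2}\le\|g\|_0^{3/4}\,\|g\|_2^{1/4}\to0$. After a shift in time, $\varepsilon$ is thus as small as Proposition~\ref{Prop:Nonlinear} requires. The quantity $A$ stays finite and the mean is conserved if $b>0$, by Lemmas~\ref{Lem:Comp} and~\ref{Lem:Local}. From~\eqref{NLb} and~\eqref{lin}, or~\eqref{lin0a} if $b=0$, we get $[g(l)]_2\le K\,\rr_k(l)$. Now~\eqref{smoothing} gives $\|g(\tau)\|_2\le K\,\rr_k(\tau)$, which is (ii).

To prove (iii), take $g(0)=\epsilon\,z_*$ with $\epsilon>0$ small. By Lemma~\ref{Lem:Barriers}, $v$ is bounded and $\varepsilon+A\le K\epsilon$. By~\eqref{linlower} and~\eqref{NLb}, for large $l$,
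\begin{equation}\label{lowerE0}
\|g(l)\|_{\LL^2(E_0,d\hat\nu)}\ge\big(\epsilon/K-K\epsilon^2\big)\,\rr_k(l)\,.
\end{equation}
Finally, \eqref{energy} gives $[g(l)]_2\le K\,\|g(\tau)\|_2$ for $l-1\le\tau\le l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:S}]
Under~\eqref{S}, the solution stays between $\B_{C_1}$ and $\B_{C_2}$. If $b\ge0$, we apply Theorem~\ref{Thm:Main} with $k=0$. If $b<0$, Lemma~\ref{Lem:Comp} and the second estimate in~\eqref{smoothing} give $\|g(1)\|_b<\infty$, and we apply the theorem from time $1$ on, with $k=b<b/2$. For optimality, take $g(0)=\epsilon\,z_*$ as above, with $k=0$ if $b>0$ and $k=b-1$ if $b\le0$. These data satisfy~\eqref{S}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:X}]
In~\eqref{selfsim}, take $\theta=R^\xi/(2\,\alpha\,\xi)$, which is a constant multiple of $e^{2(b-2)\tau}$. Then $U_M$ becomes the profile $\B$ of mass $M$. By the two-sided bound of~\cite{BS} recalled in the introduction, and by conservation of mass, $v$ is a solution in our sense and satisfies (H$_2$) after any positive time $\theta$. Since $\rr_2(\tau)=e^{-2(b-2)\tau}+e^{-2\delta\eta\tau}$ and $b-2=\delta\,(2-n\,(1-m))$, the estimate follows from Theorem~\ref{Thm:Main}~(ii). The datum in (iii) satisfies~\eqref{X}. Starting it at $\theta=0$ amounts to a time shift, which changes the relative error by $O(1/\theta)$. This proves optimality if the exponent is less than $1$. If it equals $1$, the rate is attained by $u(\theta)=U_M(\theta+1)$.
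\end{proof}

\section{Further results and comments}\label{Sec:Additional}

\subsection{Optimal exponents in weighted Lebesgue norms}

\begin{proof}[Proof of Theorem~\ref{Thm:Lq}]
By Corollary~\ref{Cor:S}, we may assume that $q<\infty$. Since $\alpha\,|x|^{-\gamma}dx=\cosh^n\!\rho\,d\hat\nu$, we have
\begin{equation}\label{Lq}
\|w-1\|_{q,\gamma}\approx\big\|g\,\cosh^{n/q-2}\!\rho\,\big\|_{\LL^q(d\hat\nu)}\le K\,\|g\|_k\quad\mbox{if }k<2-n/q\,.
\end{equation}
Recall that $2-n/q\ge b/q_0$. If $b<0$, we take $k=j=b/2<2-n/q$. If $b>0$, we take $k\in(0,j)$ arbitrarily close to $j$. The upper bound follows from~\eqref{NLa}, after a shift in time, and from~\eqref{smoothing}.

Let us prove optimality. As $j\le k_*$, we have $\lambda_j\le\lambda_{k_*}$. If equality holds, we use the datum of Corollary~\ref{Cor:S} and~\eqref{lowerE0}. Otherwise $0<j=2-n/q<b/2$ and $\lambda_j=j\,(b-j)$. Let $\phi$ be the radial solution of $\mathcal L\phi=-\lambda_j\,\phi$ which is regular at the origin, with $\phi(0)=1$. The coefficients of this ordinary differential equation converge exponentially fast to those of $\phi''-b\,\phi'+j\,(b-j)\,\phi=0$, whose characteristic roots are $j<b-j$. Hence $|\phi|+|\phi'|\le K\,e^{(b-j)\rho}$.

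Fix $k\in(0,j)$ and $\lambda'$ such that $\lambda_j/2<\lambda'<\lambda_k$. The linear form $\ell(z):=\int z\,\phi\,d\nu$ satisfies $|\ell(z)|\le K\,[z]_k$. An integration by parts, justified by~\eqref{energy}, gives $\ell(S(\tau)z)=e^{-\lambda_j\tau}\,\ell(z)$. Since $\phi$ is not constant, there is a bounded, compactly supported function $z_0$ with zero mean and $\ell(z_0)=1$. For $g(0)=\epsilon\,z_0$ with $\epsilon$ small, \eqref{S} holds. By Lemma~\ref{Lem:Barriers}, \eqref{Duhamel} and~\eqref{NLa},
\[
e^{\lambda_jl}\,\ell(g(l))\ge\epsilon-K\epsilon^2\sum_{i\ge0}e^{(\lambda_j-2\lambda')\,i}\ge\epsilon/2\,.
\]
On the other hand, we can split the integral at $\rho=L\,l$ and use H\"older's inequality and~\eqref{Lq} to get
\[
|\ell(g(l))|\le K\,(L\,l)^{1-1/q}\,\|w(l)-1\|_{q,\gamma}+K\,e^{-(j-k)Ll}\,[g(l)]_k\,.
\]
If $(j-k)\,L>\lambda_j$, it follows that $\|w(l)-1\|_{q,\gamma}\ge e^{-\lambda_jl}/(K\,l)$ for large $l$.
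\end{proof}

\subsection{Concluding remarks}\label{Sec:Conclusion}

For $m<m_c$, some solutions satisfying (H$_k$) are unbounded. Indeed $\xi<0$, so that $t=\infty$ corresponds to a finite time $\theta=T$, and $u\to0$ uniformly as $\theta\to T$ if $v$ is bounded. Let $u_1$ be a nontrivial solution of~\eqref{FD} with a bounded, compactly supported datum. For small $\epsilon$, the solution $u_\epsilon(\theta,y):=\epsilon^{\gamma-d}\,u_1(\epsilon^{-\xi}\theta,y/\epsilon)$ has not vanished at time $T$. Take $v_0=\B+u_\epsilon(0)$. If $m>m_*$, remove the excess mass on a large annulus, which is possible because $\B\notin\LL^{1,\gamma}$. Then (H$_k$) holds for every admissible $k$, but $u\ge u_\epsilon$, so that $v$ is unbounded.

For $m\le m_c$ and $m\neq m_*$, the exponent $k\,(b-k)$ tends to $0$ as $k$ approaches $\max\{b,0\}$. By Theorem~\ref{Thm:Main}~(iii), no positive exponent is then valid for all the solutions which converge in relative error. Some assumption on the tail is thus unavoidable, in contrast with Corollary~\ref{Cor:X}.

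Three points are left open. For $m\le m_c$, we do not characterize the data for which $v$ is bounded. For finite $q$, we identify the optimal exponent but not the algebraic correction. Finally, the constant in Theorem~\ref{Thm:Main}~(ii) is not explicit, because Proposition~\ref{Prop:Conv} relies on compactness.

\appendix
\section*{Appendix. A family of diffusions on the half-line}

We write $\J=\J_{N,c}$ and $T=T_{N,c}$, with $N\ge2$. The following \emph{maximum principle} has been used above. Let $z$ be continuous for $\rho>0$, bounded near $\rho=0$ and of at most exponential growth at infinity, on bounded time intervals. If $z(0)\le0$ and $z_\tau\le\J z$ wherever $z>0$, then $z\le0$. To see this, notice that
\[
\J\log\coth\rho=\frac{2-N}{\sinh^2\!\rho}+\frac{N+c}{\cosh^2\!\rho}\le|N+c|\,.
\]
By~\eqref{cosh}, $e^{K\tau}(\cosh^L\!\rho+\log\coth\rho)$ is therefore a strict supersolution for large $K$. For large $L$, any positive multiple of it dominates $z$ at both ends of the half-line, and hence everywhere.

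\begin{proof}[Proof of Lemma~\ref{Lem:1D}]
Property (a) follows from~\eqref{cosh}, whose last term is nonpositive. If $\kappa=0$, then $z\equiv1$. If $c>0$, the measure $J_{N,c}\,d\rho$ is finite, $z\le1$, and $z(\tau)$ converges in $\LL^2(J_{N,c}\,d\rho)$ to its positive average by the spectral theorem. So (b) holds in these cases, and from now on $c\le0$.

\step1 \emph{Positive eigenfunctions.} Let $c/2\le\kappa\le0$, $V:=-\kappa\,(N+c-\kappa)\ge0$ and $\tilde J:=J_{N,\,c-2\kappa}$, which is nondecreasing. By~\eqref{cosh}, $\phi_\kappa:=\psi\cosh^\kappa\!\rho$ solves $\J\phi_\kappa=-\kappa\,(c-\kappa)\,\phi_\kappa$ if $\psi$ is defined by
\[
\psi'(\rho)=\frac V{\tilde J(\rho)}\int_0^\rho\frac{\tilde J\,\psi}{\cosh^2\!\rho'}\,d\rho'\,,\quad\psi(0)=1\,.
\]
The function $\psi$ is nondecreasing. If $\kappa>c/2$, then $\tilde J$ grows exponentially, so that
\[
\frac{\psi'}\psi\le\frac V{\tilde J}\int_0^\rho\frac{\tilde J}{\cosh^2\!\rho'}\,d\rho'\in\LL^1(0,\infty)
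\]
and $\psi\approx1$. Thus $z(\tau)\approx T(\tau)\,\phi_\kappa=e^{-\kappa(c-\kappa)\tau}\,\phi_\kappa$, which proves (b) in this case.

If $\kappa=c/2<0$, then $V>0$ and $\tilde J=\tanh^{N-1}\!\rho$. Hence $\psi'\ge1/K$ for $\rho\ge1$. Also $\psi(\rho)\le1+V\rho\int_0^\rho\psi\cosh^{-2}\!\rho'\,d\rho'$, and Gr\"onwall's lemma applied to $\psi/(1+\rho)$ gives $\psi\approx1+\rho$. If $\kappa=c=0$, then $\psi\equiv1$.

\step2 \emph{The threshold.} Let $\phi:=\phi_{c/2}$ and $W:=\phi^2J_{N,c}=\psi^2\tanh^{N-1}\!\rho$. The weight $W$ is nondecreasing, and
\[
W\approx(1+\rho)^{\mathsf d-1}\tanh^{N-1}\!\rho\,,\quad\mbox{with}\quad\mathsf d=3\ \mbox{ if }c<0\,,\quad\mathsf d=1\ \mbox{ if }c=0\,.
\]
Let $\mathsf p$ be the heat kernel of the form $\int|\varphi'|^2\,W\,d\rho$ in $\LL^2([0,\infty),W\,d\rho)$. Conjugation by $\phi$ gives
\begin{equation}\label{kernel}
T(\tau)\,z_0\,(\rho)=e^{-c^2\tau/4}\,\phi(\rho)\int_0^\infty\mathsf p(\tau,\rho,\rho')\,\frac{z_0(\rho')}{\phi(\rho')}\,W(\rho')\,d\rho'\,.
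\end{equation}
We use the following theorem of Sturm~\cite{St}. Consider a strongly local regular Dirichlet space whose intrinsic distance is complete and induces the topology. If volume doubling and the scale invariant Poincar\'e inequality hold on all balls, then the heat kernel is bounded from above and from below by expressions of the form $K_1\,|B(\rho,\sqrt\tau)|^{-1}\,e^{-K_2\operatorname{dist}(\rho,\rho')^2/\tau}$, where $|B|$ is the measure of the ball $B$.

Here the distance is the Euclidean one. Doubling follows from the monotonicity of $W$ and from $W(2\rho)\le K\,W(\rho)$. On an interval $I=(\rho_1,\rho_2)$ we have $\int_{\rho_1}^\rho W\le|I|\,W(\rho)$, and an integration by parts gives $\int_I|\varphi-\varphi(\rho_2)|^2\,W\le4\,|I|^2\int_I|\varphi'|^2\,W$. This is the Poincar\'e inequality. For $\tau\ge1$, we have $|B(\rho,\sqrt\tau)|\ge\tau^{\mathsf d/2}/K$, and $|B(\rho,\sqrt\tau)|\approx\tau^{\mathsf d/2}$ if $\rho\le1$. Therefore
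\[
\mathsf p(\tau,\rho,\rho')\le K\,\tau^{-\mathsf d/2}\,e^{-\frac{|\rho-\rho'|^2}{K\tau}}\,,\quad\mbox{and}\quad\mathsf p(\tau,\rho,\rho')\ge\tau^{-\mathsf d/2}/K\quad\mbox{if }\rho\le1\,,\ \rho'\le\sqrt\tau\,.
\]
For $c=0$, this proves (d). For $z_0=\cosh^\kappa\!\rho$, we have
\[
\frac{z_0\,W}\phi\approx(1+\rho')^{(\mathsf d-1)/2}\,e^{(\kappa-c/2)\rho'}\tanh^{N-1}\!\rho'\,.
\]
If $\kappa<c/2$, this function is integrable. The integral in~\eqref{kernel} is then at most $K\,\tau^{-\mathsf d/2}$, and at least $\tau^{-\mathsf d/2}/K$ for $\rho\le1$. Since $\phi$ is bounded, we obtain (b) and (c). If $\kappa=c/2<0$, the integral is at most $K\,\tau^{-1}\,(1+\rho+\sqrt\tau)\le K\,\tau^{-1/2}\,(1+\rho)$, and at least $\tau^{-1/2}/K$ for $\rho\le1$. Since $(1+\rho)\,\phi$ is bounded, (b) holds in this last case as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L.~V\'azquez, Asymptotics of the fast diffusion equation via entropy estimates, \emph{Arch. Ration. Mech. Anal.}, \textbf{191} (2009), 347--385.

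\bibitem{BDGV} M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L.~V\'azquez, Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities, \emph{Proc. Natl. Acad. Sci. USA}, \textbf{107} (2010), 16459--16464.

\bibitem{BDMN1} M.~Bonforte, J.~Dolbeault, M.~Muratori and B.~Nazaret, Weighted fast diffusion equations (Part~I): Sharp asymptotic rates without symmetry and symmetry breaking in Caffarelli--Kohn--Nirenberg inequalities, \emph{Kinet. Relat. Models}, \textbf{10} (2017), 33--59.

\bibitem{BDMN2} M.~Bonforte, J.~Dolbeault, M.~Muratori and B.~Nazaret, Weighted fast diffusion equations (Part~II): Sharp asymptotic rates of convergence in relative error by entropy methods, \emph{Kinet. Relat. Models}, \textbf{10} (2017), 61--91; arXiv:1602.08315.

\bibitem{BDNS} M.~Bonforte, J.~Dolbeault, B.~Nazaret and N.~Simonov, Constructive stability results in interpolation inequalities and explicit improvements of decay rates of fast diffusion equations, arXiv:2202.09693.

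\bibitem{BGV} M.~Bonforte, G.~Grillo and J.~L.~V\'azquez, Special fast diffusion with slow asymptotics: entropy method and flow on a Riemannian manifold, \emph{Arch. Ration. Mech. Anal.}, \textbf{196} (2010), 631--680.

\bibitem{BS} M.~Bonforte and N.~Simonov, Fine properties of solutions to the Cauchy problem for a fast diffusion equation with Caffarelli--Kohn--Nirenberg weights, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, \textbf{40} (2023), 1--59; arXiv:2002.09967.

\bibitem{CV} J.~A.~Carrillo and J.~L.~V\'azquez, Fine asymptotics for fast diffusion equations, \emph{Comm. Partial Differential Equations}, \textbf{28} (2003), 1023--1056.

\bibitem{ChSe} F.~Chiarenza and R.~Serapioni, A remark on a Harnack inequality for degenerate parabolic equations, \emph{Rend. Sem. Mat. Univ. Padova}, \textbf{73} (1985), 179--190.

\bibitem{DKM} J.~Denzler, H.~Koch and R.~J.~McCann, Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach, \emph{Mem. Amer. Math. Soc.}, \textbf{234} (2015), no.~1101; arXiv:1204.6434.

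\bibitem{DM} J.~Denzler and R.~J.~McCann, Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology, \emph{Arch. Ration. Mech. Anal.}, \textbf{175} (2005), 301--342.

\bibitem{FKW} M.~Fila, J.~R.~King and M.~Winkler, Rate of convergence to Barenblatt profiles for the fast diffusion equation with a critical exponent, \emph{J. London Math. Soc.}, \textbf{90} (2014), 167--183.

\bibitem{FVWY} M.~Fila, J.~L.~V\'azquez, M.~Winkler and E.~Yanagida, Rate of convergence to Barenblatt profiles for the fast diffusion equation, \emph{Arch. Ration. Mech. Anal.}, \textbf{204} (2012), 599--625.

\bibitem{FW} M.~Fila and M.~Winkler, Sharp rate of convergence to Barenblatt profiles for a critical fast diffusion equation, \emph{Commun. Pure Appl. Anal.}, \textbf{14} (2015), 107--119.

\bibitem{GS} A.~Grigor'yan and L.~Saloff-Coste, Dirichlet heat kernel in the exterior of a compact set, \emph{Comm. Pure Appl. Math.}, \textbf{55} (2002), 93--133.

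\bibitem{HP} M.~A.~Herrero and M.~Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, \emph{Trans. Amer. Math. Soc.}, \textbf{291} (1985), 145--158.

\bibitem{KM} Y.~J.~Kim and R.~J.~McCann, Potential theory and optimal convergence rates in fast nonlinear diffusion, \emph{J. Math. Pures Appl.}, \textbf{86} (2006), 42--67.

\bibitem{St} K.-T.~Sturm, Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.}, \textbf{75} (1996), 273--297.

\end{thebibliography}
\end{document}
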